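\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,bm}
\usepackage[margin=1in,letterpaper]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\bx}{\bm x}
\newcommand{\by}{\bm y}
\newcommand{\bp}{\bm p}
\newcommand{\bq}{\bm q}
\newcommand{\bu}{\bm u}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}

\title{Generic Global Rigidity in $\ell_p$-Space of Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For even $p\ge4$, Sugiyama and Tanigawa characterised the globally rigid generic frameworks in the $\ell_p$-plane by the rank of a stress matrix, and they conjectured that their criterion is valid in every dimension. We prove this conjecture. Consequently, global rigidity in $\ell_p^d$ is a generic property for every $d$, and for $d\ge2$ it is equivalent to the $d$-identifiability of a coordinate projection of the $p$-Cayley-Menger variety.

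We also obtain the conjectured combinatorial characterisations, in every dimension, apart from some exceptional exponents. If $p$ is not an integer or $p>4^{d-1}$, then a graph is locally rigid in $\ell_p^d$ exactly when it has $d$ edge-disjoint spanning trees. If $p$ is irrational or $p>n^{4d+3}$, then almost all realisations of an $n$-vertex graph are globally rigid exactly when the graph is 2-connected and has $d$ such trees after the deletion of any edge.
\end{abstract}
\medskip\noindent{\bf Keywords:} graph rigidity, generic global rigidity, $\ell_p$-spaces, stress matrices, contact loci, identifiability

\section{Introduction}
In Euclidean space, whether a generic framework is determined by its edge lengths depends only on its graph. Connelly~\cite{Con} showed that a stress matrix of the largest possible rank guarantees global rigidity, and Gortler, Healy, and Thurston~\cite{GHT} proved the converse. Sugiyama and Tanigawa~\cite{ST} began the corresponding theory for $\ell_p$-space with $p$ even. Building on a link with secant varieties~\cite{CMNT}, they proved an analogue of Connelly's theorem in all dimensions. They proved the converse in the plane, and conjectured it in general \cite[Conjecture~2.9]{ST}.

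Our main theorem confirms this conjecture. The planar proof relies on an inductive construction of graphs that is not available for $d\ge3$. We follow instead the strategy of~\cite{GHT}, which is to count modulo two the equivalent frameworks that share a given self-stress. In the Euclidean case the configurations in equilibrium under a fixed stress form a linear space. For $p>2$ they form a real algebraic set which may be singular or reducible. We deal with this by restricting the count to an algebraic curve, where every point has an even number of half-branches.

Two combinatorial conjectures accompany the stress criterion. Kitson and Power~\cite{KP} conjectured that local rigidity in $\ell_p^d$ is equivalent to having $d$ edge-disjoint spanning trees, and proved this for $d=2$. Dewar, Kitson, and Nixon~\cite{DKN} verified it for graphs with at most $2d$ vertices, for certain graphs of maximum degree at most $d+2$, and, when $d=3$, for triangulations of the projective plane. As far as we know, it has not been proved for any pair $(d,p)$ with $d\ge3$. We prove it for each $d$ and all but finitely many $p$. For global rigidity, Dewar, Hewetson, and Nixon~\cite{DHN} proved necessary conditions in analytic normed spaces, and showed that in the plane they guarantee a globally rigid generic realisation. We show that these conditions characterise almost sure global rigidity in $\ell_p^d$ when $p$ is irrational, or large compared with the graph. For a fixed even $p$ and arbitrarily large graphs, this last characterisation remains open.

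Section~\ref{sec:rigidity} contains the definitions and the statements of our results. The main theorem is proved in Section~\ref{sec:contact}. Section~\ref{sec:local} treats local rigidity, and Section~\ref{sec:comb} treats the combinatorial characterisation of global rigidity.

\medskip
Throughout, $G=(V,E)$ is a simple graph with $n\ge3$ vertices, and $1<p<\infty$ with $p\ne2$. We fix an orientation of $G$ and write $\bx(e)=\bx(i)-\bx(j)$ for $\bx\in\R^V$ and an edge $e$ directed from $i$ to $j$. We put $\alpha=p-1$ and $\sigma(y)=\sgn(y)|y|^\alpha$. Linear span is denoted by $\langle\cdot\rangle$. ``Almost all'' means outside a closed set of measure zero.

\section{Rigidity in $\ell_p$-space and main theorems}\label{sec:rigidity}
\subsection{Local and global rigidity}
A {\em framework} in $\ell_p^d$ is a pair $(G,\bp)$ with $\bp:V\to\R^d$. It is {\em generic} if the coordinates of $\bp$ are algebraically independent over $\mathbb Q$. We write $\bp=(\bx_1,\dots,\bx_d)$, where $\bx_k\in\R^V$ lists the $k$-th coordinates. To remove translations we usually place one fixed vertex at the origin. Then $\bp\in X^d$, where $X\cong\R^{n-1}$ consists of the vectors vanishing at that vertex. Define
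\[
f(\bx)=(|\bx(e)|^p)_{e\in E},\qquad F(\bp)=\sum_{k=1}^d f(\bx_k).
\]
The map $F:X^d\to\R^E$ is $C^1$, and it is proper when $G$ is connected. The linear isometries of $\ell_p^d$ form the finite group $\Lambda$ of signed permutations of the coordinates. The framework is {\em globally rigid} if $F^{-1}(F(\bp))=\Lambda\bp$, and {\em locally rigid} if $\bp$ is isolated in $F^{-1}(F(\bp))$.

For $t\in\R^{E\times d}$, define a linear map $R(t):X^d\to\R^E$ by
\[
(R(t)\bu)(e)=\sum_{k=1}^d t_{e,k}\,\bu_k(e).
\]
Let $t(\bp)_{e,k}=\sigma(\bx_k(e))$, and abbreviate $R(t(\bp))$ to $R(\bp)$. The Jacobian of $F$ at $\bp$ is $pR(\bp)$, and $F(\bp)=R(\bp)\bp$. The framework is {\em infinitesimally rigid} if $R(\bp)$ is injective. By the constant rank theorem, this is equivalent to local rigidity wherever $\rank R$ is locally constant.

A graph is {\em $d$-tree-connected} if it has $d$ edge-disjoint spanning trees, and {\em redundantly} so if this remains true after the deletion of any one edge.

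\subsection{Self-stresses}
A {\em self-stress} of $(G,\bp)$ is a vector $\omega\in\R^E$ with $R(\bp)^\top\omega=0$. Following~\cite{ST}, its {\em $k$-th coordinated} version is
\[
\omega^k(e)=\omega(e)\,|\bx_k(e)|^{p-2}.
\]
When $p<2$ we use this only if no $\bx_k(e)$ vanishes. For $\eta\in\R^E$, the weighted Laplacian $L_{G,\eta}$ is the symmetric matrix of the quadratic form $\bu\mapsto\sum_e\eta(e)\bu(e)^2$ on $\R^V$.

Let $L_k$ be the matrix of the restriction of $L_{G,\omega^k}$ to $X$, and let $K_k=K_k(\bp,\omega)$ be its kernel. Then
\[
\bx_k\in K_k,\qquad \rank L_{G,\omega^k}=n-1-\dim K_k.
\]
So, for $\bx_k\ne0$, the rank is at most $n-2$, with equality exactly when $K_k=\langle\bx_k\rangle$. With $L=L_1\oplus\dots\oplus L_d$, we have
\begin{equation}\label{eq:derivative}
\frac{d}{ds}\Big|_{s=0}R(\bp+s\bu)^\top\omega=\alpha L\bu .
\end{equation}

We shall use the following results.

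\begin{theorem}[Sugiyama and Tanigawa {\cite[Theorems~3.6 and~2.11]{ST}}]\label{thm:ST}
Let $p\ge4$ be even. A generic framework $(G,\bp)$ in $\ell_p^d$ is globally rigid if either of the following holds.
\begin{itemize}
\item[(a)] It has a self-stress $\omega$ with $\rank L_{G,\omega^k}=n-2$ for all $k$.
\item[(b)] $G$ is 2-connected and its generic frameworks in $\ell_p^{d+1}$ are locally rigid.
\end{itemize}
\end{theorem}

\subsection{Main rigidity theorems}
Our main result is \cite[Conjecture~2.9]{ST}. The case $d=2$ is \cite[Theorem~2.8]{ST}.

\begin{theorem}\label{thm:main}
Let $p\ge4$ be even, let $d\ge1$, and let $(G,\bp)$ be a generic framework in $\ell_p^d$ with $n\ge3$ vertices. Then $(G,\bp)$ is globally rigid if and only if it has a self-stress $\omega$ with $\rank L_{G,\omega^k}=n-2$ for some $k$. Moreover, if one generic framework of $G$ in $\ell_p^d$ is globally rigid, then all are.
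\end{theorem}

For even $p$, let $\mathcal V_G\subseteq\mathbb C^E$ be the Zariski closure of the image of $f$. This is the projection of the $p$-Cayley-Menger variety to the coordinates in $E$. The next corollary gives the equivalence of the first four conditions in \cite[Conjecture~5.9]{ST}. We refer to \cite[Section~3]{ST} for the terms in (ii) and (iii), which are not used elsewhere in this paper.

\begin{corollary}\label{cor:equiv}
Let $p\ge4$ be even, $d\ge2$, and $G$ be connected. The following are equivalent.
\begin{itemize}
\item[(i)] Some, or equivalently every, generic framework of $G$ in $\ell_p^d$ is globally rigid.
\item[(ii)] $\mathcal V_G$ is $d$-identifiable.
\item[(iii)] $\mathcal V_G$ is not $d$-tangentially weakly defective.
\item[(iv)] Generic frameworks of $G$ in $\ell_p^d$ have a self-stress $\omega$ with $\rank L_{G,\omega^k}=n-2$ for all $k$.
\end{itemize}
\end{corollary}

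Our second result proves the conjecture of Kitson and Power, stated as \cite[Conjecture~2.7]{DKN}, for all but finitely many exponents in each dimension.

\begin{theorem}\label{thm:local}
Let $d\ge2$, and suppose that $p$ is not an integer or that $p>4^{d-1}$. For almost all $\bp$, a set of rows of $R(\bp)$ is independent if and only if the corresponding edge set is a union of $d$ forests. In particular, almost all frameworks of $G$ in $\ell_p^d$ are locally rigid if $G$ is $d$-tree-connected, and almost all are not locally rigid otherwise.
\end{theorem}

The third result concerns the fifth condition in \cite[Conjecture~5.9]{ST}. It also covers exponents for which $F$ is not a polynomial map.

\begin{theorem}\label{thm:comb}
Let $d\ge2$, and suppose that $p$ is irrational or that $p>n^{4d+3}$. If $G$ is 2-connected and redundantly $d$-tree-connected, then almost all frameworks of $G$ in $\ell_p^d$ are globally rigid. Otherwise almost all are not globally rigid.
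\end{theorem}

For even $p$, the sets in Theorems~\ref{thm:local} and~\ref{thm:comb} are semialgebraic over $\mathbb Q$, so ``almost all'' may be replaced by ``all generic''. Theorem~\ref{thm:local} in dimension $d+1$ and Theorem~\ref{thm:ST}(b) then give a sufficient condition in which $p$ does not depend on $n$.

\begin{corollary}\label{cor:extra}
Let $p>4^d$ be even. If $G$ is 2-connected and $(d+1)$-tree-connected, then every generic framework of $G$ in $\ell_p^d$ is globally rigid.
\end{corollary}

\section{Contact loci and global rigidity}\label{sec:contact}
In this section $p\ge4$ is even, so $F$ and $R(\bp)$ are polynomial in $\bp$. We use the following facts from real algebraic geometry \cite[Sections~2.8, 9.3, and~9.5]{BCR}.
\begin{itemize}
\item A semialgebraic set has the same dimension as its real Zariski closure.
\item For a semialgebraic map on a set of dimension $m$, the points whose fibre has dimension at least $j$ form a set of dimension at most $m-j$.
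\item A real algebraic set of dimension at most one has an even number of half-branches at each of its points.
\end{itemize}

\subsection{Generic stress kernels}
Let $\mathcal N$ be the set of pairs $(\bq,\eta)$ such that $R(\bq)$ has the maximum rank over $X^d$ and $\eta$ is a self-stress of $(G,\bq)$. It is a vector bundle over a dense open subset of $X^d$. The following observation is essentially \cite[Proposition~2.13]{ST}.

\begin{lemma}\label{lem:gamma}
The minimum $\gamma$ of $\dim K_k$ over $\mathcal N$ does not depend on $k$. Every generic $\bp$ has a self-stress $\omega$ with $\dim K_k(\bp,\omega)=\gamma$ for all $k$.
\end{lemma}
\begin{proof}
Permuting the coordinates preserves $\mathcal N$, which gives the first claim. Fix a minor of $R(\bq)$ of the largest size that is not identically zero. Where it is nonzero, Cramer's rule gives a basis $\omega_1(\bq),\dots,\omega_r(\bq)$ of the self-stresses whose entries are rational functions over $\mathbb Q$. The pairs $(\bq,\sum_jc_j\omega_j(\bq))$ are dense in $\mathcal N$, so they attain the maximum rank of each $L_k$. The minors of $L_k$ are rational functions of $(\bq,c)$ over $\mathbb Q$. Hence all these maxima are attained at $(\bp,c)$ whenever the entries of $c$ are algebraically independent over $\mathbb Q(\bp)$.
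\end{proof}

\subsection{Linearity of the contact locus}
The next lemma is a local real form of the classical fact that a generic tangent hyperplane touches a variety along a linear space. This fact is central to both~\cite{GHT} and~\cite{CC}.

\begin{lemma}\label{lem:linear}
Let $(G,\bp)$ be generic and infinitesimally rigid. There are semialgebraic sets $U_k\subseteq X$ of dimension $\gamma$ with $\bx_k\in U_k$, and a linear subspace $\Pi\subseteq\R^E$ of dimension $d\gamma$, such that $F$ maps $U_1\times\dots\times U_d$ homeomorphically onto a neighbourhood of $F(\bp)$ in $\Pi$. The sets $U_k$ can be taken arbitrarily small.
\end{lemma}
\begin{proof}
Choose $\omega$ as in Lemma~\ref{lem:gamma}. At every point $(\bq,\eta)$ of $\mathcal N$ the map $R=R(\bq)$ is injective. By (\ref{eq:derivative}), the tangent space of $\mathcal N$ there is
\[
\{(\bu,\zeta):\alpha L\bu+R^\top\zeta=0\}.
\]
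Consider the projection $\pi:\mathcal N\to\R^E$, $\pi(\bq,\eta)=\eta$, and put $K=\ker L=K_1\oplus\dots\oplus K_d$. Since $L$ is symmetric, $\im L=K^\perp$. Therefore
\[
\ker d\pi=K\times\{0\},\qquad \im d\pi=\{\zeta:R^\top\zeta\in K^\perp\}=(RK)^\perp .
\]

By the minimality of $\gamma$ and semicontinuity, $\dim K=d\gamma$ near $(\bp,\omega)$. So the constant rank theorem applies to $\pi$. Near $(\bp,\omega)$, the fibre $\pi^{-1}(\omega)$ is $M\times\{\omega\}$ for a manifold $M$ of dimension $d\gamma$, and $\im d\pi$ is the same at all points of this fibre. Hence
\[
\Pi:=R(\bq)K(\bq,\omega)
\]
does not depend on $\bq\in M$, and $\dim\Pi=d\gamma$. As $\bq\in K(\bq,\omega)$, we have $F(\bq)=R(\bq)\bq\in\Pi$. Thus $F$ restricts to an immersion $M\to\Pi$ between manifolds of equal dimension, which is a local diffeomorphism.

Finally, let $C\subseteq X$ be the algebraic set of one-dimensional configurations for which $\omega$ is a self-stress. The equilibrium equations involve one coordinate at a time, so $M$ coincides with $C^d$ near $\bp$. Let $U_k$ be the intersection of $C$ with a small open ball about $\bx_k$. The Jacobian at $\bx_k$ of the equations defining $C$ is $\alpha L_k$, so $\dim U_k\le\gamma$. Since the product of the $U_k$ has dimension $d\gamma$, equality holds for each $k$.
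\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{prop}\label{prop:parity}
If some generic framework $(G,\bp)$ is globally rigid, then $\gamma=1$.
\end{prop}
\begin{proof}
The framework is locally rigid and generic, hence infinitesimally rigid. In particular $G$ is connected and $F$ is proper. Clearly $\gamma\ge1$. Suppose that $\gamma\ge2$.

Take $U_k$ and $\Pi$ from Lemma~\ref{lem:linear}, with $U_1\times\dots\times U_d$ inside an open neighbourhood of $\bp$ in $X^d$ on which $F$ is injective. Let $Z_k$ be the real Zariski closure of $U_k$, and put
\[
Z=\bigcup_{g\in\Lambda}g\,(Z_1\times\dots\times Z_d).
\]
This is a $\Lambda$-invariant real algebraic set of dimension $d\gamma$. Since $F$ is a $\Lambda$-invariant polynomial map and $\Pi$ is Zariski closed, $F(Z)\subseteq\Pi$.

Let $\Sigma$ be the set of points of $Z$ with a nontrivial stabiliser in $\Lambda$. A point $(\by_1,\dots,\by_d)$ of $\Sigma$ satisfies $\by_k=0$ for some $k$, or $\by_k=\pm\by_l$ for some $k\ne l$. In either case one coordinate vector is determined by the others, up to sign. Hence
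\begin{equation}\label{eq:Sigma}
\dim\Sigma\le(d-1)\gamma\le d\gamma-2 .
\end{equation}
Also $\Lambda\bp\cap\Sigma=\emptyset$, because $\bp$ is generic.

Put $z=F(\bp)$. Global rigidity says that $F^{-1}(z)=\Lambda\bp$. So we may define a semialgebraic map
\[
\theta:Z\setminus\Lambda\bp\to\mathbb P(\Pi),\qquad \theta(\bq)=\langle F(\bq)-z\rangle ,
\]
whose target has dimension $d\gamma-1$. The points with a fibre of dimension at least two form a set of dimension at most $d\gamma-2$. By (\ref{eq:Sigma}), the same bound holds for $\theta(\Sigma)$. Choose a nonzero $b\in\Pi$ with $\langle b\rangle$ in neither set. Replacing $b$ by $-b$ if necessary, we may assume that $b$ has a negative entry. Let
\[
Y=\{\bq\in Z:F(\bq)\in z+\R b\},\qquad Y^+=\{\bq\in Z:F(\bq)\in z+\R_{\ge0}\,b\}.
\]
Then $Y$ is a real algebraic set of dimension at most one on which $\Lambda$ acts freely. The values of $F$ are nonnegative, so they meet the ray $z+\R_{\ge0}b$ only in a bounded segment. As $F$ is proper, $Y^+$ is compact.

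We now count the half-branches of $Y^+$. Near a point of $Y^+\setminus\Lambda\bp$ the sets $Y^+$ and $Y$ coincide, so the number there is even. If $\bq\in Z$ is close to $\bp$, then $F(\bq)$ is a point of $\Pi$ close to $z$, and so lies in $F(U_1\times\dots\times U_d)$. By the injectivity of $F$ near $\bp$, we get $\bq\in U_1\times\dots\times U_d$. Thus $F$ identifies a neighbourhood of $\bp$ in $Z$ with a neighbourhood of $z$ in $\Pi$, and $Y^+$ has exactly one half-branch at $\bp$.

Since the action is free, the compact quotient $Y^+/\Lambda$ is locally homeomorphic to $Y^+$. It is therefore homeomorphic to a finite graph, and this graph has exactly one vertex of odd degree. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:equiv}]
By Lemma~\ref{lem:gamma}, the stress condition for some $k$ and the stress condition for all $k$ are both equivalent to $\gamma=1$. This condition does not depend on the generic configuration. It is necessary for global rigidity by Proposition~\ref{prop:parity}, and sufficient by Theorem~\ref{thm:ST}(a). This proves the theorem and the implication (i)$\Rightarrow$(iv) of the corollary. The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(ii)$\Rightarrow$(i) are Lemma~3.5, Proposition~3.4, and Proposition~3.3 of~\cite{ST}, respectively.
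\end{proof}

\section{Local rigidity in terms of spanning trees}\label{sec:local}
The exponent $p$ is now real. For arbitrary $t$, the matrix $R(t)$ is familiar from the theory of body-bar frameworks~\cite{WW}, and its rank is well understood.

\begin{lemma}\label{lem:frame}
The rows of $R(t)$ indexed by $I\subseteq E$ are independent for some $t$ if and only if $I$ is a union of $d$ forests.
\end{lemma}
\begin{proof}
Expand a nonzero minor with row set $I$ along the $d$ blocks of columns. A nonzero term partitions $I$ into $d$ sets that are independent in the incidence matrix, that is, into $d$ forests. Conversely, given such a partition, let $t_{e,k}$ be $1$ if $e$ lies in the $k$-th forest and $0$ otherwise.
\end{proof}

We shall show that, on a sparse graph, a nonzero polynomial of low degree cannot vanish identically after the substitution $t=t(\bp)$.

\subsection{Independence of shifted powers}
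Fix integers $A\ge0$, $D\ge1$, and $N\ge1$, and consider the condition
\begin{equation}\label{eq:alpha}
\text{none of }\alpha,2\alpha,\dots,D\alpha\text{ is an integer smaller than }(A+1)(D+1)^{N-1}.
\end{equation}
The following lemma uses the classical Wronskian method.

\begin{lemma}\label{lem:wronskian}
Assume (\ref{eq:alpha}) and let $0\le m\le N$. For all $c\in\R^m$ outside a proper algebraic subset, the functions
\begin{equation}\label{eq:functions}
y\mapsto y^a\prod_{i=1}^m\sigma(y-c_i)^{j_i}\qquad(0\le a\le A,\ 0\le j_i\le D)
\end{equation}
are linearly independent on every open interval.
\end{lemma}
\begin{proof}
Away from $0,c_1,\dots,c_m$, such a function has logarithmic derivative $a/y+\sum_i\alpha j_i/(y-c_i)$. So the Wronskian of the family is the product of its members times a rational function $W(y,c)$, and $W$ does not depend on the interval. It suffices to prove that $W\ne0$. Linearly independent analytic functions have a nonzero Wronskian. Hence it suffices to find one sequence $0=c_0<c_1<\dots<c_m$ for which the family is independent on $(c_m,\infty)$.

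We do this by induction on $m$, the case $m=0$ being clear. Let $\mathcal W$ be the span of the family for $c_1,\dots,c_{m-1}$. It consists of analytic functions on $(c_{m-1},\infty)$ and has dimension $M=(A+1)(D+1)^{m-1}$. Choose $c_m>c_{m-1}$ at which the Wronskian of $\mathcal W$ is nonzero. Then each nonzero member of $\mathcal W$ vanishes at $c_m$ to order less than $M$. Suppose that
\[
\sum_{j=0}^Dh_j(y)(y-c_m)^{j\alpha}=0\qquad(y>c_m)
\]
with $h_j\in\mathcal W$. If $h_j\ne0$, the $j$-th term has order $r_j+j\alpha$ at $c_m$, where $r_j\in\{0,\dots,M-1\}$. By (\ref{eq:alpha}) these orders are distinct, so the term of least order cannot be cancelled. Thus every $h_j$ is zero.
\end{proof}

A graph is {\em $N$-degenerate} if each of its subgraphs has a vertex of degree at most $N$. A union of $r$ forests is $(2r-1)$-degenerate.

\begin{prop}\label{prop:transfer}
Assume (\ref{eq:alpha}) and let $G$ be $N$-degenerate. Let $P(\bp,t)$ be a nonzero real polynomial of degree at most $A$ in each coordinate of $\bp\in(\R^d)^V$ and at most $D$ in each $t_{e,k}$. Then $P(\bp,t(\bp))\ne0$ for almost all $\bp$.
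\end{prop}
\begin{proof}
We first show, by induction on the number of vertices, that the functions
\begin{equation}\label{eq:monomials}
\bx\mapsto\prod_{v\in V}\bx(v)^{a_v}\prod_{e\in E}\sigma(\bx(e))^{j_e}\qquad(0\le a_v\le A,\ 0\le j_e\le D)
\end{equation}
are linearly independent on every open box in $\R^V$. For one vertex this is clear. Otherwise take a vertex $v$ of degree $m\le N$. Put $y=\bx(v)$, let $\bx'$ be the restriction of $\bx$ to $V-v$, and let $c$ list the values of $\bx'$ at the $m$ distinct neighbours of $v$. A linear relation can be written as $\sum_gg(y,c)P_g(\bx')=0$. Here $g$ runs over the functions (\ref{eq:functions}), and each $P_g$ is a linear combination of the functions (\ref{eq:monomials}) for $G-v$. By Lemma~\ref{lem:wronskian}, every $P_g$ vanishes for almost all $\bx'$ in the box, and by continuity it vanishes throughout. By induction the relation is trivial.

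Products of independent families in separate variables are independent. Hence $P(\bp,t(\bp))$ does not vanish identically on any open set. It is real analytic on each chamber of the arrangement of hyperplanes $\bx_k(e)=0$, so its zero set has measure zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}
\begin{proof}
By Lemma~\ref{lem:frame}, every independent set of rows is a union of $d$ forests. Conversely, let $I$ be such a union. By the same lemma, some minor of $R(t)$ with row set $I$ is a nonzero polynomial. It has degree at most one in each variable, because $t_{e,k}$ occurs in only one row.

Apply Proposition~\ref{prop:transfer} to the graph $(V,I)$ with $A=0$, $D=1$, and $N=2d-1$. Condition (\ref{eq:alpha}) asks that $p-1$ not be an integer smaller than $4^{d-1}$, which is our hypothesis. So the rows in $I$ are independent for almost all $\bp$. There are only finitely many sets $I$, and the theorem follows.
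\end{proof}

\section{Global rigidity in terms of spanning trees}\label{sec:comb}
We prove Theorem~\ref{thm:comb} in three steps. We extend the stress criterion to real exponents, we construct the required self-stress, and we check that the combinatorial conditions are necessary.

The map $F$ is definable in the real exponential field, which is o-minimal~\cite{Wil}. We use the following consequences~\cite{vdD}.
\begin{itemize}
\item A definable set with empty interior has a closure of measure zero.
\item A definable family of nonempty sets has a definable choice function.
\item A definable map on an open set is $C^2$ on a dense open subset.
\item Definable maps do not raise dimension, and the critical values of a definable $C^1$ map have empty interior.
\end{itemize}

\subsection{A sufficient condition for real exponents}
The next proposition follows the idea of Connelly~\cite{Con} that equivalent generic frameworks have the same self-stresses. For even $p$ it is contained in Theorem~\ref{thm:ST}(a).

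\begin{prop}\label{prop:connelly}
Let $G$ be 2-connected. Suppose that almost all frameworks of $G$ in $\ell_p^d$ are infinitesimally rigid and have a self-stress $\omega$ with $\rank L_{G,\omega^k}=n-2$ for all $k$. Then almost all are globally rigid.
\end{prop}
\begin{proof}
We first recall the situation on the line. If $f(\by)=f(\bx)$ and $\by\ne\pm\bx$, then there are edges $e,e'$ with $\by(e)=\bx(e)\ne0$ and $\by(e')=-\bx(e')\ne0$. A cycle through $e$ and $e'$ gives a vanishing signed sum of the values of $\bx$ on a nonempty proper subset of its edges. So for $\bx$ outside finitely many hyperplanes,
\begin{equation}\label{eq:line}
f(\by)=f(\bx)\ \Longrightarrow\ \by=\pm\bx .
\end{equation}
Let $O\subseteq X^d$ be a dense open set on which the hypothesis holds, no $\bx_k(e)$ vanishes, and every $\bx_k$ satisfies (\ref{eq:line}).

If the conclusion fails, then there are a nonempty open set $U\subseteq O$ and a $C^2$ map $\psi:U\to X^d$ with $F\circ\psi=F$ and $\psi(\bp)\notin\Lambda\bp$ for all $\bp\in U$. The chain rule gives $R(\psi(\bp))\,d\psi=R(\bp)$, so $d\psi$ is invertible. After shrinking $U$, we may assume that $\psi$ is a diffeomorphism onto an open subset of $O$. The same equation shows that $\bp$ and $\psi(\bp)$ have the same self-stresses.

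Write $\psi(\bp)=(\by_1,\dots,\by_d)$ and fix $k$. For $s$ near $1$, obtain $\bq(s)$ from $\psi(\bp)$ by multiplying $\by_k$ by $s$, and put $\bp(s)=\psi^{-1}(\bq(s))$. Scaling a coordinate does not change the self-stresses. So the self-stress $\omega$ of $\bp$ given by the hypothesis is a self-stress of every $\bp(s)$. By (\ref{eq:derivative}), the $l$-th component of $\bp'(1)$ lies in $K_l=\langle\bx_l\rangle$. Differentiating $F(\bq(s))=F(\bp(s))$ at $s=1$ now gives
\begin{equation}\label{eq:mu}
f(\by_k)=\sum_{l=1}^d\mu_{kl}\,f(\bx_l)
\end{equation}
for some real numbers $\mu_{kl}$.

Let $T_l$ and $T'_k$ be the images of the differential of $f$ at $\bx_l$ and $\by_k$. They have dimension $n-1$, and they contain $f(\bx_l)$ and $f(\by_k)$, respectively. The sum $T_1+\dots+T_d$ is direct, by infinitesimal rigidity. So $S=\langle f(\bx_1),\dots,f(\bx_d)\rangle$ has dimension $d$, and the $\mu_{kl}$ are $C^1$ functions on $U$. Differentiating (\ref{eq:mu}) with respect to $\bx_l$ gives
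\[
\mu_{kl}T_l\subseteq T'_k+S .
\]
The right side has dimension at most $n+d-2$, since $0\ne f(\by_k)\in T'_k\cap S$. For $l\ne l'$, however, $\dim(T_l+T_{l'}+S)=2n+d-4>n+d-2$. Hence exactly one coefficient in (\ref{eq:mu}) is nonzero, say the one with $l=\tau(k)$.

The vectors $f(\by_k)$ are independent, so $\tau$ is a permutation. The equation $F(\psi(\bp))=F(\bp)$ then forces $f(\by_k)=f(\bx_{\tau(k)})$ for all $k$. By (\ref{eq:line}), $\psi(\bp)\in\Lambda\bp$, a contradiction.
\end{proof}

\subsection{Constructing the self-stress}
\begin{lemma}\label{lem:sparse}
Every 2-connected, redundantly $d$-tree-connected graph has a $(4d+3)$-degenerate spanning subgraph with the same two properties.
\end{lemma}
\begin{proof}
The unions of $d$ forests are the independent sets of a matroid on $E$. Take a base $B$ of this matroid and a base $B'$ of $E\setminus B$. For $e\in B$, the set $(B-e)\cup B'$ spans $E-e$, which has rank $d(n-1)$. Thus $B\cup B'$ is redundantly $d$-tree-connected. By a theorem of Nagamochi and Ibaraki~\cite{NI}, a 2-connected graph has a 2-connected spanning subgraph which is a union of two forests. Adding its edges to $B\cup B'$ gives a union of $2d+2$ forests.
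\end{proof}

\begin{prop}\label{prop:stress}
Let $p$ be irrational or $p>n^{4d+3}$. If $G$ is 2-connected, redundantly $d$-tree-connected, and $(4d+3)$-degenerate, then it satisfies the hypothesis of Proposition~\ref{prop:connelly}.
\end{prop}
\begin{proof}
Almost all frameworks of $G$ are infinitesimally rigid by Theorem~\ref{thm:local}. To find the self-stress, we first treat $t$ as independent of $\bp$. Let
\[
\mathcal C=\Big\{\phi\in\R^E:\sum_e\phi(e)\bu(e)=0\text{ for all }\bu\in X\Big\}
\]
be the cycle space, and regard $\mathcal C^d$ as a subspace of $\R^{E\times d}$. For $t\in\mathcal C^d$, the all-one vector $\bm 1$ lies in $\ker R(t)^\top$. We exhibit two nonempty Zariski open subsets of $\mathcal C^d$.

By Lemma~\ref{lem:frame} and redundancy, for generic $t\in\R^{E\times d}$ the matrix $R(t)$ is injective even after the deletion of any row. So $\ker R(t)^\top$ contains a vector $\omega$ with no zero entry. The array $(\omega(e)t_{e,k})$ belongs to $\mathcal C^d$, and its matrix is obtained from $R(t)$ by rescaling rows. Hence $R$ is injective on a nonempty Zariski open subset of $\mathcal C^d$.

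Next, take a generic $\bx^*\in\R^V$. As $G$ is 2-connected, $(G,\bx^*)$ is globally rigid on the line. By the one-dimensional case of the theorem of Gortler, Healy, and Thurston~\cite{GHT}, there is $\eta\in\R^E$ with $(\eta(e)\bx^*(e))_e\in\mathcal C$ and $\rank L_{G,\eta}=n-2$. Hence, on a nonempty Zariski open subset of $\mathcal C^d$, the Laplacian with weights $t_{e,k}/\bx^*(e)$ has rank at least $n-2$ for every $k$.

Choose $t^*$ in both open sets, and a set $B$ of $d(n-1)$ independent rows of $R(t^*)$. For $g\in E\setminus B$, let $\omega_g(t)\in\ker R(t)^\top$ be the vector supported on $B+g$ whose entries are the signed maximal minors of the rows $B+g$. These vectors form a basis of $\ker R(t^*)^\top$ at $t=t^*$. So there are constants $c_g$ such that $\omega(t)=\sum_gc_g\omega_g(t)$ satisfies $\omega(t^*)=\bm 1$. The entry of $\omega(t)$ at $e$ does not involve the row $e$. Therefore $\omega(t)(e)\,t_{e,k}$ has degree at most one in each variable.

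For each $k$, consider the Laplacian with weights
\begin{equation}\label{eq:weights}
\omega(t)(e)\,t_{e,k}/\bx_k(e),
\end{equation}
and choose a minor of order $n-2$ that is nonzero at $(\bx_k,t)=(\bx^*,t^*)$. By the Cauchy-Binet formula, this minor is a linear combination of products of $n-2$ distinct weights. Multiplying it by $\prod_e\bx_k(e)$ gives a nonzero polynomial $P_k(\bp,t)$. Its degree is at most $n-1$ in each coordinate of $\bp$, and at most $n-2$ in each entry of $t$.

Apply Proposition~\ref{prop:transfer} with $A=n-1$, $D=n-2$, and $N=4d+3$. Condition (\ref{eq:alpha}) holds because either $\alpha$ is irrational or $\alpha>n^{4d+3}-1\ge n(n-1)^{4d+2}$. So $P_k(\bp,t(\bp))\ne0$ for all $k$ and almost all $\bp$. For $t=t(\bp)$, the vector $\omega(t)$ is a self-stress of $(G,\bp)$, and (\ref{eq:weights}) is its $k$-th coordinated version. This completes the proof.
\end{proof}

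\subsection{Proof of Theorem~\ref{thm:comb}}
\begin{proof}
Adding edges preserves global rigidity. So the first assertion follows from Lemma~\ref{lem:sparse} and Propositions~\ref{prop:stress} and~\ref{prop:connelly}.

For the second assertion we adapt the argument of Hendrickson~\cite{Hen}; see~\cite{DHN} for analytic norms. If $G$ is not $d$-tree-connected, then almost all of its frameworks fail to be locally rigid, by Theorem~\ref{thm:local}. So assume that $G$ is $d$-tree-connected.

Suppose that $G$ has a cut vertex. Place it at the origin and negate the points on one side of it. This preserves the edge lengths. For almost all $\bp$, only the identity of $\Lambda$ fixes a point on the other side, so the new configuration is not in $\Lambda\bp$.

Suppose finally that $G-e$ is not $d$-tree-connected. Let $B$ be a union of $d$ edge-disjoint spanning trees. Then $e\in B$, and $I=B-e$ is a maximal union of $d$ forests in $G-e$. Let $F_I$ consist of the entries of $F$ indexed by $I$. It is proper, because $(V,I)$ is connected when $d\ge2$. By Theorem~\ref{thm:local}, it is a submersion at almost all points.

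The configurations with a nontrivial stabiliser form a set of dimension $(d-1)(n-1)<|I|$. Hence, for almost all $\bp$, the value $F_I(\bp)$ is regular and $\Lambda$ acts freely on its fibre. The quotient of this fibre by $\Lambda$ is a compact one-dimensional manifold, so its component through $\bp$ is a circle. By Lemma~\ref{lem:frame} and the maximality of $I$, at every point of the fibre the rows in $I$ span all rows in $E-e$. So all edges other than $e$ have constant length along the circle.

For almost all $\bp$ the rows in $B$ are independent, so the length of $e$ has a nonzero derivative along the circle at $\bp$. It therefore takes the same value at a second point of the circle. Thus $(G,\bp)$ is not globally rigid.
\end{proof}

Two cases of the combinatorial conjectures are not settled here. The first is local rigidity for $d\ge3$ and integers $3\le p\le4^{d-1}$. The second is the sufficiency of 2-connectivity and redundant $d$-tree-connectivity for global rigidity when $d\ge3$, the exponent $p$ is rational, and $n$ is large compared with $p$. Proposition~\ref{prop:transfer} cannot be extended to all integer exponents. For even $p$, the square matrix $((x_i-y_j)^{p-1})$ of order $p+1$ is singular, although its determinant has degree one in each entry. The remaining cases therefore need more of the structure of the rigidity matrix than the degree bounds used above.

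\end{document}
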